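\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,mathtools}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\AI}{AI}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\iv}[1]{\llbracket #1\rrbracket}

\begin{document}

\title[Level Densities at the Soft Edge: An Elementary Proof]{Asymptotic Expansions of Gaussian and Laguerre Level Densities at the Soft Edge: An Elementary Proof}
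\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bornemann showed that the level densities of the classical Gaussian and Laguerre ensembles expand at the soft edge in powers of a parameter $h\asymp n^{-2/3}$, with terms that are polynomial combinations of Airy functions. We give a short proof by real-variable methods. The rescaled wave functions solve a polynomial perturbation of the Airy equation, and the maximum principle turns its formal solution into an asymptotic one, up to a scalar factor. A recursion in the degree then reduces the determination of that factor, to all orders, to the classical leading-order limit. The proof needs no kernel expansions, no uniform turning point theory, and no computer algebra. It works for any number of terms and uniformly in the Laguerre parameter.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

The level density of a random matrix with eigenvalues (levels) $x_1,\ldots,x_n$ in an interval $\Omega$ is the function $\rho$ for which
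\[
\E\sum_{i=1}^n g(x_i)=\int_\Omega g(x)\rho(x)\,dx
\]
whenever $g$ is bounded and continuous. We write $\rho_{\beta,n}$ for the level densities of the $n$-dimensional Gaussian and Laguerre ensembles with orthogonal ($\beta=1$), unitary ($\beta=2$), or symplectic ($\beta=4$) symmetry. The Laguerre ensembles depend on a second parameter $p>n-1$. Our subject is the behavior of $\rho_{\beta,n}$ near the largest level as $n\to\infty$.

\subsection{Scaling limits and first corrections}
In a suitable variable $x=\mu+\sigma s$, the densities converge to limits that were found by Forrester \cite{F93} for $\beta=2$ and by Forrester, Nagao, and Honner \cite{FNH} for $\beta=1,4$. First corrections were computed in \cite{Choup,FT,GFF} for the unitary ensembles and in \cite{FFG} for the other two classes.

\subsection{Asymptotic expansions}
The main result of Bornemann's paper \cite[Theorems~4.1--4.4]{B2} extends these results to expansions
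\begin{equation}\label{eq:intro}
\sigma\rho_{\beta,n}(\mu+\sigma s)=\sum_{j=0}^m\omega_{\beta,j}(s;\tau)h^j+h^{m+1}O(e^{-2s}),\qquad h\asymp n^{-2/3},
\end{equation}
with an extra factor $2$ on the left if $\beta=4$. The parameter $\tau\in[0,1]$ records the ratio $p/n$ and is zero for the Gaussian ensembles. Each $\omega_{2,j}$ is a combination of $\Ai^2$, $\Ai'^2$, $\Ai\Ai'$ with coefficients in $\Q[s,\tau]$. For $\beta=1,4$ the products $\Ai\AI_\nu$ and $\Ai'\AI_\nu$ occur as well, where\footnote{The Iverson bracket $\iv{\cdot}$ has the value $1$ on true statements and $0$ on false ones.}
\[
\AI_\nu(s)=\nu-\int_s^\infty\Ai(t)\,dt,\qquad \nu=\iv{\beta=1},
\]
and these two classes have the same polynomial coefficients.

The proof in \cite{B2} imports two results from \cite{B1}. One is the expansion of the Hermite and Laguerre wave functions, obtained by an extensive turning point analysis \cite[\S10]{B1}. The other is the expansion of the correlation kernels \cite[Lemmas~2.1 and 3.1]{B1}, which depends on cancellation and divisibility properties that were inspected order by order \cite[Remark~1.1]{B1}. As a result, \eqref{eq:intro} is established there for $m\leq m_*=10$ and, in the Laguerre cases, for $\tau$ bounded away from zero. Uniformity in $0<\tau\leq1$ is conjectured in \cite[Remark~4.1]{B2}.

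\subsection{Subsequent work}
Liu, Mao, and Zhang \cite{LMZ} expand the correlation kernels of more general unitary ensembles, and recover the GUE case of \eqref{eq:intro} on the diagonal. The work closest to ours in method is that of Forrester, Rahman, and Shen \cite{FRS}. They rescale the differential equations, of orders three and five, that are satisfied by the densities themselves. This exhibits the expansion parameter and gives nested equations for the $\omega_{\beta,j}$. As they point out, those equations leave a multiple of the limit density undetermined; for the third correction of the GUE they find it by a saddle point calculation.

\subsection{The new proof}
We prove \eqref{eq:intro} for all six ensembles, for every $m$, and uniformly in $p>n-1$ (Theorems~\ref{thm:UE} and \ref{thm:OESE}). The densities are built from a single family of wave functions $\psi_k$ by multiplication and integration (Section~\ref{sect:densities}). No division by $x-y$ is involved, so that questions of divisibility do not arise. The $\psi_k$ are expanded in Section~\ref{sect:wave}, on the basis of three observations.
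\begin{enumerate}
\item The rescaled differential equation of $\psi_k$ is a polynomial perturbation of the Airy equation. It has a formal solution $\Ai+\cdots$ whose corrections are combinations of $\Ai',\Ai'',\ldots$\,.
\item By the maximum principle, $\psi_k$ is asymptotic to some multiple $c_k$ of that formal solution.
\item Since $\psi_{k-1}-\psi_{k+1}$ is a derivative of the same type, $c_{k-1}$ and $c_{k+1}$ agree to all orders. Hence $c_k$ agrees to all orders with its limit, which is $1$.
\end{enumerate}
The only asymptotic result on orthogonal polynomials that we quote is the leading term of the Plancherel--Rotach formula, for a fixed Laguerre parameter, on a compact interval, and without a rate. Higher orders, tail bounds, and uniformity are all derived here.

Several ingredients are borrowed. The scalings, the normalization of the $\psi_k$, the form of the density formulae for $\beta=1,4$, the removal of odd orders by symmetrization, and the exchange of powers of $s$ for derivatives of $\Ai$ are taken from \cite{B2}. The finite-$n$ theory goes back to \cite{AFNM,TW,Widom}, and the formula for the derivative of the unitary density can be found in \cite{HT}. We include proofs of these facts, starting from de Bruijn's integration formulae \cite{dB}. What is new is the argument of Section~\ref{sect:wave} and the way these pieces are combined.

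\section{Matrix Ensembles and Wave Functions}\label{sect:ensembles}

\subsection{The ensembles}
We mark the Gaussian case by (G) and the Laguerre case by (L), and put
\begin{align*}
\Omega&=\R, & w(x)&=e^{-x^2/2}, & \lambda(x)&=1, \tag{G}\\
\Omega&=(0,\infty), & w(x)&=x^{(q-1)/2}e^{-x/2}, & \lambda(x)&=2x. \tag{L}
\end{align*}
The levels have a joint density on $\Omega^n$ proportional to
\[
\prod_{i<j}|x_i-x_j|^\beta\prod_{i}w_\beta(x_i),\qquad w_1=w,\quad w_2=\lambda w^2,\quad w_4=\lambda^2w^2.
\]
In case (L) we take $q=p-n>-1$ for $\beta=1,2$ and $q=2(p-n)>-2$ for $\beta=4$. These are the ensembles of \cite[\S2.1]{B2}.

\subsection{The wave functions}
Let $\pi_k$ be the monic multiple of the Hermite polynomial $H_k$ or of the Laguerre polynomial $L_k^{(q)}$. Assume for now that $q>-1$. The $\pi_k$ are then orthogonal for the weight $w_2$, with squared norms $z_k$ \cite[Chap.~V]{Szego}. We list these together with a second sequence~$\ell_k$:
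\begin{align*}
z_k&=2^{-k}\sqrt\pi\,k!, & \ell_k&=\frac{\sqrt2}{\Gamma\big(\frac{k+1}2\big)}, \tag{G}\\
z_k&=2\,k!\,\Gamma(k+q+1), & \ell_k&=\frac{2^{(1-q)/2-k}\sqrt\pi}{\Gamma\big(\frac{k+1}2\big)\Gamma\big(\frac{k+q+1}2\big)}. \tag{L}
\end{align*}
The duplication formula gives $\ell_k\ell_{k+1}z_k=2$. We define\footnote{Our $\psi_k$ and $\Psi_k$ are denoted by $\psi_k^\sharp$ and $\Psi_k^\sharp$ in \cite{B2}, where Lemma~\ref{lem:structure} appears in \S2.5.}
\[
\psi_k=\ell_k w\pi_k,\qquad \chi_k=\ell_{k+1}\lambda w\pi_k,\qquad \Psi_k(x)=-\int_x^\infty\psi_k(t)\,dt,\qquad \psi_{-1}=0.
\]

\begin{lemma}\label{lem:structure}
For $j,k\geq0$,
\begin{equation}\label{eq:structure}
\int_\Omega\chi_j\psi_k=2\iv{j=k},\qquad \chi_k'=\psi_{k-1}-\psi_{k+1},\qquad \int_\Omega\psi_k=2\iv{k\text{ \rm even}}.
\end{equation}
\end{lemma}

\begin{proof}
The first relation is the orthogonality of the $\pi_k$. Next, $\chi_k'/w$ is a polynomial of degree $k+1$ with leading coefficient $-\ell_{k+1}$. Hence $\chi_k'=\sum_jT_{kj}\psi_j$ with $T_{k,k+1}=-1$ and $T_{kj}=0$ for $j>k+1$. The $\chi_k$ vanish at both ends of $\Omega$, so $T_{kj}=\frac12\int_\Omega\chi_k'\chi_j$ is skew-symmetric. Therefore
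\begin{equation}\label{eq:T}
T_{kj}=\iv{j=k-1}-\iv{j=k+1},
\end{equation}
which is the second relation. Integrating it reduces the third to $\int_\Omega\psi_0=\ell_0\int_\Omega w=2$.
\end{proof}

For fixed $x>0$, the Laguerre wave functions are entire in $q$. The second relation in \eqref{eq:structure} thus holds for all $q$.

\section{Level Densities as Integrals of Wave Functions}\label{sect:densities}

\begin{theorem}\label{thm:finite}
The function
\begin{equation}\label{eq:R}
R_k(x)=\frac1{\lambda(x)}\int_x^\infty\lambda\psi_k\psi_{k\pm1}+\frac12\psi_k(x)\Psi_{k\pm1}(x)
\end{equation}
is the same for both choices of the sign, and
\begin{equation}\label{eq:finite}
\rho_{2,n}(x)=\frac1{\lambda(x)}\int_x^\infty\lambda\psi_{n-1}\psi_n,\qquad
\rho_{1,n}=R_{n-1}+\tfrac12\psi_{n-1},\qquad 2\rho_{4,n}=R_{2n}.
\end{equation}
\end{theorem}

The proof occupies the rest of this section. We may assume $q>-1$: for fixed $x>0$, both versions of $R_k(x)$ and the density $\rho_{4,n}(x)$ are real-analytic in $q>-2$, so the identities between them extend to that range.

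\subsection{Unitary ensembles}
Here the density is the sum of the squares of the first $n$ orthonormal functions \cite[Chap.~5]{F10}, that is, $\rho_{2,n}=\frac12\sum_{k<n}\chi_k\psi_k$. As $\lambda\psi_k$ is a constant multiple of $\chi_k$, differentiation produces a telescoping sum,
\[
(\lambda\rho_{2,n})'=\sum_{k<n}\lambda\psi_k\chi_k'=\lambda\sum_{k<n}\psi_k(\psi_{k-1}-\psi_{k+1})=-\lambda\psi_{n-1}\psi_n.
\]
This proves the first formula in \eqref{eq:finite}. It also shows that the two versions of \eqref{eq:R} differ by $\frac12\psi_k(\chi_k+\Psi_{k+1}-\Psi_{k-1})$, which is zero by \eqref{eq:structure}.

\subsection{Pfaffians}
For integrable data, de Bruijn's formulae \cite{dB} state that
\begin{align*}
\int_{x_1<\cdots<x_n}\det\big(f_j(x_i)\big)_{0\leq j<n,\,1\leq i\leq n}\,dx&=\Pf\Big(\iint\sgn(y-x)f_j(x)f_k(y)\,dx\,dy\Big),\\
\int_{x_1<\cdots<x_n}\det\big(f_j(x_i),\,g_j(x_i)\big)_{0\leq j<2n,\,1\leq i\leq n}\,dx&=\Pf\Big(\int(f_jg_k-f_kg_j)\Big).
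\end{align*}
If $n$ is odd, the matrix in the first Pfaffian is bordered skew-symmetrically by the last column $(\int f_j)_j$. In each of our applications they will give
\[
\E\prod_i\big(1+tg(x_i)\big)=\frac{\Pf M(t)}{\Pf M(0)},\qquad M'(0)=\frac12\int_\Omega g\cdot(\va\vb^\top-\vb\va^\top),
\]
with a skew-symmetric matrix $M(t)$ and vectors $\va,\vb$ of functions. The derivative at $t=0$ is $\int_\Omega g\rho=\frac12\tr\big(M(0)^{-1}M'(0)\big)$, so that
\begin{equation}\label{eq:variation}
\rho=\tfrac12\vb^\top M(0)^{-1}\va.
\end{equation}

To identify the inverse matrices, put
\[
\epsilon\psi_j(x)=\frac12\int_\Omega\sgn(x-y)\psi_j(y)\,dy=\Psi_j(x)+\iv{j\text{ even}},\qquad A_{jk}=\frac12\int_\Omega\psi_k\,\epsilon\psi_j=-A_{kj}.
\]
Lemma~\ref{lem:structure} gives
\begin{equation}\label{eq:Arec}
\epsilon\psi_{j-1}-\epsilon\psi_{j+1}=\chi_j,\qquad A_{j-1,k}-A_{j+1,k}=\iv{j=k},\qquad A_{-1,k}=0.
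\end{equation}
Consequently,
\begin{equation}\label{eq:Aodd}
A_{kj}=-A_{jk}=\iv{k\text{ even and }k<j}\qquad(j\text{ odd}),
\end{equation}
whereas $A_{jk}=A_{0k}=-A_{k0}=-A_{00}=0$ if $j,k$ are both even. In particular, $A_{dk}=0$ for even $d$ and all $k<d$. By \eqref{eq:T} and \eqref{eq:Arec}, this means that \emph{for even $d$, the leading $d\times d$ sections of $T$ and $A$ are inverse to each other.}

\subsection{Orthogonal ensembles}
The density of the ordered levels is proportional to $\det(\psi_j(x_i))$. We apply the first formula of de Bruijn to $f_j=\frac12(1+tg)\psi_j$.

If $n$ is even, then $M(0)$ is the section of $A$ of size $n$, and $\va=(\epsilon\psi_j)_{j<n}$, $\vb=(\psi_j)_{j<n}$. If $n$ is odd, the bordering column has the entries $\iv{j\text{ even}}=A_{jn}$ at $t=0$. Then $M(0)$ is the section of $A$ of size $n+1$, and the vectors acquire the further components $\va_n=-1$, $\vb_n=0$. For either parity, \eqref{eq:Arec} gives
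\[
(T\va)_k=\chi_k+\iv{k=n-1}(1+\Psi_n)\qquad(k<n).
\]
Thus \eqref{eq:variation} reads $\rho_{1,n}=\rho_{2,n}+\frac12\psi_{n-1}(1+\Psi_n)=R_{n-1}+\frac12\psi_{n-1}$.

\subsection{Symplectic ensembles}
By the confluent Vandermonde formula, the joint density is proportional to $\det(\chi_j'(x_i),\chi_j(x_i))$. The second formula of de Bruijn allows us to take
\[
\va=(\chi_j')_{j<2n},\qquad \vb=(\chi_j)_{j<2n},\qquad M(t)=\frac12\int_\Omega(1+tg)(\va\vb^\top-\vb\va^\top).
\]
With sections of size $2n$, we have $M(0)=2T$. The vector $\va$ equals $T(\psi_j)_{j<2n}$ except for an additional term $-\psi_{2n}$ in its last component, so $(A\va)_k=\psi_k-\iv{k\text{ even}}\psi_{2n}$ by \eqref{eq:Aodd}. Hence \eqref{eq:variation} gives
\[
2\rho_{4,n}=\rho_{2,2n}-\tfrac12\psi_{2n}(\chi_0+\chi_2+\cdots+\chi_{2n-2})=\rho_{2,2n}+\tfrac12\psi_{2n}\Psi_{2n-1}=R_{2n}.
\]
This completes the proof of Theorem~\ref{thm:finite}.\qed

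\section{Asymptotic Expansions of the Wave Functions}\label{sect:wave}

\subsection{The rescaled differential equation}
For a large real number $N$, and $P=N+q$ in case (L), the parameters of \cite{B2} are
\begin{equation}\label{eq:scaling}
\begin{aligned}
&\text{(G)}\quad \mu=\sqrt{2N},\quad \sigma=2^{-1/2}N^{-1/6},\quad h=\tfrac14N^{-2/3},\quad \tau=0;\\[1mm]
&\text{(L)}\quad \mu=\big(\sqrt N+\sqrt P\big)^2,\quad \sigma=\big(\sqrt N+\sqrt P\big)\big(N^{-1/2}+P^{-1/2}\big)^{1/3},\\
&\phantom{\text{(L)}}\quad h=\tfrac14\big(N^{-1/2}+P^{-1/2}\big)^{4/3},\quad \tau=4\sqrt{NP}/\mu\in(0,1].
\end{aligned}
\end{equation}
Unless we say that $q$ is fixed, all implied constants and all thresholds for $N$ are independent of $q>-2$. We write
\[
\delta=\sqrt h\asymp N^{-1/3},\qquad \Lambda(s)=\frac{\lambda(\mu+\sigma s)}{\lambda(\mu)}=1+\tau hs.
\]
If $s$ is bounded from below, then $\Lambda(s)\geq\frac12$ for large $N$. The object of study is
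\begin{equation}\label{eq:y}
y(s)=y_\theta(s)=\sigma\psi_k(\mu+\sigma s),\qquad \theta=k+\tfrac12-N\in[-1,1].
\end{equation}

The Hermite and Laguerre differential equations \cite[Eqs.~(5.5.2), (5.1.2)]{Szego} can be written as
\[
\text{(G)}\quad\psi_k''=(x^2-2k-1)\psi_k,\qquad
\text{(L)}\quad 4(x^2\psi_k')'=\big(x^2-2(2k+q+1)x+q^2-1\big)\psi_k.
\]
In the variable $s$, both become
\begin{equation}\label{eq:ode}
\cL y:=-(\Lambda^2y')'+Vy=0,\qquad V=s+hs^2-2\theta\delta\Lambda-\tfrac14\tau^2h^2.
\end{equation}
For (G), this follows from $\sigma^2=\delta$ and $2\mu\sigma^3=1$. For (L), write the quadratic polynomial as
\[
(x-\mu)\big(x-\mu+4\sqrt{NP}\big)-4\theta x-1,
\]
multiply the equation by $\sigma^2/(4\mu^2)$, and use $\sigma=\tau h\mu$, $\sigma^2=2\delta\mu$, $\sigma^3\sqrt{NP}=\mu^2$.

\subsection{The formal solution}
A series $\sum_{j\geq0}Y_j\delta^j$ solves \eqref{eq:ode} formally if and only if, with $Y_j=0$ for $j<0$,
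\begin{multline}\label{eq:recursion}
Y_j''-sY_j=-2\theta Y_{j-1}+s^2Y_{j-2}-2\tau(sY_{j-2}')'\\
-2\theta\tau sY_{j-3}-\tau^2\big((s^2Y_{j-4}')'+\tfrac14Y_{j-4}\big).
\end{multline}
The derivatives of $\Ai$ decay faster than any exponential as $s\to\infty$. They are therefore linearly independent, on any interval, since no nonzero solution of a linear differential equation with constant coefficients decays in that way. Differentiating $\Ai''=s\Ai$ gives
\begin{equation}\label{eq:lowering}
(\partial_s^2-s)\Ai^{(l)}=l\Ai^{(l-1)}\qquad(l\geq1).
\end{equation}
So the span $\cA$ of $\Ai,\Ai',\Ai'',\ldots$ over $\Q[\tau,\theta]$ is closed under multiplication by $s$, and
\[
\cA=\Q[s,\tau,\theta]\Ai+\Q[s,\tau,\theta]\Ai'.
\]
Let $\cA'=\{f':f\in\cA\}$ be the span of $\Ai',\Ai'',\ldots$\,. By \eqref{eq:lowering}, the operator $\partial_s^2-s$ maps $\cA'$ bijectively onto $\cA$. Hence \eqref{eq:recursion} has exactly one solution with
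\begin{equation}\label{eq:formal}
Y_0=\Ai,\qquad Y_j\in\cA'\quad(j\geq1).
\end{equation}
Since \eqref{eq:ode} is unchanged when $\theta$ and $\delta$ both change sign, uniqueness implies
\begin{equation}\label{eq:parity}
Y_j(s;\tau,-\theta)=(-1)^jY_j(s;\tau,\theta).
\end{equation}

\subsection{The classical limit}
The Plancherel--Rotach formulae \cite[Eqs.~(8.22.14), (8.22.11)]{Szego} imply that, for any \emph{fixed} real $q$ and uniformly for bounded $s$, as $k\to\infty$,
\begin{align*}
e^{-x^2/2}H_k(x)&=(2\pi)^{1/4}\sqrt{2^kk!}\,k^{-1/12}\big(\Ai(s)+o(1)\big), & x&=\sqrt{2k+1}+2^{-1/2}k^{-1/6}s,\\
e^{-x/2}L_k^{(q)}(x)&=(-1)^k2^{-q}(2k)^{-1/3}\big(\Ai(s)+o(1)\big), & x&=4k+2q+2+2(2k)^{1/3}s.
\end{align*}
To translate this into our notation, let $N=k+\frac12$. The variable $s$ above differs from ours by $o(1)$, and both formulae say that $\phi_k=(w_2/z_k)^{1/2}\pi_k$ satisfies
\[
\phi_k(\mu+\sigma s)=(2\delta/\sigma)^{1/2}\big(\Ai(s)+o(1)\big).
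\]
From $\Gamma(z+\frac12)/\Gamma(z)\sim\sqrt z$ we get $\ell_{k+1}/\ell_k\sim(2/N)^{1/2}$ in case (G) and $\ell_{k+1}/\ell_k\sim(NP)^{-1/2}$ in case (L). In both cases, uniformly in $q$,
\begin{equation}\label{eq:chi}
\chi_k(\mu+\sigma s)=b_k\Lambda(s)y_0(s),\qquad b_k=\frac{\ell_{k+1}\lambda(\mu)}{\ell_k\,\sigma}\sim4\delta.
\end{equation}
Since $2\phi_k^2=\chi_k\psi_k=b_k\Lambda y_0^2/\sigma$, and $\phi_k$ has the sign of $\psi_k$, we obtain
\begin{equation}\label{eq:PR}
y_0\to\Ai\quad\text{uniformly on $[0,1]$}\qquad(k\to\infty,\ q\text{ fixed}).
\end{equation}

\subsection{From the limit to the expansion}

\begin{theorem}\label{thm:wave}
Fix an integer $m\geq1$ and real numbers $\kappa>0$, $s_0$. As $N\to\infty$,
\begin{equation}\label{eq:wave}
y_\theta(s)=\sum_{j=0}^{m-1}Y_j(s;\tau,\theta)\,\delta^j+O(\delta^me^{-\kappa s}),
\end{equation}
uniformly for $s\geq s_0$, for $k$ as in \eqref{eq:y}, and, in the Laguerre case, for $q>-2$.
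\end{theorem}

\begin{proof}
We may assume $s_0\leq0$. Denote the sum in \eqref{eq:wave} by $Y$. By \eqref{eq:recursion}, $\cL Y$ is a finite sum of terms $\delta^jf$ with $j\geq m$ and $f\in\cA$. Hence
\[
|\cL Y|\leq K\delta^me^{-\kappa s}\qquad(s\geq s_0)
\]
for some constant $K$.

\smallskip
\emph{Step 1: the expansion holds up to a scalar factor.}
For $s\geq0$ we have $1\leq\Lambda\leq1+hs$ and $\Lambda^2\leq2+2h^2s^2$. Thus, for large $N$,
\[
e^{\kappa s}\cL e^{-\kappa s}=V-\kappa^2\Lambda^2+2\kappa\tau h\Lambda\geq V-\kappa^2\Lambda^2\geq\tfrac12s-2\kappa^2-1\qquad(s\geq0).
\]
To the right of $s_1=4\kappa^2+4$ it follows that $V>0$ and $\cL e^{-\kappa s}\geq e^{-\kappa s}$. As $Y(s_1)=\Ai(s_1)+O(\delta)$ is positive, we can define
\[
a=y(s_1)/Y(s_1),\qquad r=y-aY,\qquad f_\pm=K|a|\delta^me^{-\kappa s}\pm r.
\]
The functions $f_\pm$ are nonnegative at $s_1$, tend to zero at infinity, and satisfy $\cL f_\pm\geq0$ in between. At a negative minimum we would have $\cL f_\pm=-\Lambda^2f_\pm''+Vf_\pm<0$. Therefore $f_\pm\geq0$, that is,
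\[
|r(s)|\leq K|a|\delta^me^{-\kappa s}\qquad(s\geq s_1).
\]
In particular $a\neq0$, because $y$ has only finitely many zeros. By the mean value theorem, $r$ and $r'$ are both $O(|a|\delta^m)$ at some point of $[s_1,s_1+1]$. On $[s_0,s_1+1]$, the equation $\cL r=O(|a|\delta^m)$ has bounded coefficients and $\Lambda\geq\frac12$, so Gronwall's inequality gives $r=O(|a|\delta^m)$ there. Altogether,
\begin{equation}\label{eq:step1}
y=a\cdot\big(Y+O(\delta^me^{-\kappa s})\big)\qquad(s\geq s_0).
\end{equation}

\smallskip
\emph{Step 2: the factor is almost constant.}
By \eqref{eq:formal}, the functions $Y-\Ai$, $Y'$, and $(sY)'$ are linear combinations of $\Ai',\ldots,\Ai^{(L)}$, where $L$ depends only on $m$. By linear independence, we can fix a test function $\eta\in C_c^\infty(0,1)$ with
\[
\int\eta\Ai^{(l)}=\iv{l=0}\qquad(0\leq l\leq L).
\]
Then $\int\eta Y=1$ and, integrating by parts, $\int\eta'Y=\int s\eta'Y=0$. We use $\eta$ to measure the factor, setting
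\[
c_k(N)=\int\eta(s)y(s)\,ds=\int\eta\Big(\frac{x-\mu}\sigma\Big)\psi_k(x)\,dx.
\]
From \eqref{eq:step1} we get
\begin{equation}\label{eq:test}
c_k(N)=a\big(1+O(\delta^m)\big)\neq0,\qquad \Big|\int\eta'y\Big|+\Big|\int s\eta'y\Big|=O\big(\delta^m|c_k(N)|\big).
\end{equation}

First we vary $N$, keeping $k$ and $q$ unchanged. By \eqref{eq:scaling}, $\partial_N\mu=2\delta\sigma$ and $\partial_N\sigma=O(\sigma/N)$. So \eqref{eq:test} gives
\[
\partial_Nc_k(N)=-\int\frac{\partial_N\mu+s\,\partial_N\sigma}{\sigma}\,\eta'(s)y(s)\,ds=O\big(\delta^m|c_k(N)|\big).
\]
With the abbreviation $c_k=c_k(k+\frac12)$, this integrates to
\begin{equation}\label{eq:recenter}
c_k(N)=c_k\big(1+O(k^{-m/3})\big)\qquad\big(|k+\tfrac12-N|\leq1\big).
\end{equation}
Next we vary the degree. At $N=k+\frac12$, the relation $\psi_{k-1}-\psi_{k+1}=\chi_k'$ together with \eqref{eq:chi} and \eqref{eq:test} gives
\[
c_{k-1}(N)-c_{k+1}(N)=-b_k\int\eta'\Lambda y_0=O\big(\delta^m|c_k|\big).
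\]
Applying \eqref{eq:recenter} to both terms on the left, we find constants $C$ and $k_0$, independent of $q$, with
\begin{equation}\label{eq:step2}
|c_{k-1}-c_{k+1}|\leq Ck^{-m/3}\big(|c_{k-1}|+|c_k|+|c_{k+1}|\big)\qquad(k\geq k_0).
\end{equation}

\smallskip
\emph{Step 3: the factor is one.}
For each $q$, \eqref{eq:PR} shows that $c_k\to\int\eta\Ai=1$. Hence $S_k=\sup_{j\geq k}|c_j|$ is finite. Suppose that $m\geq4$. Summing \eqref{eq:step2} over $k+1,k+3,\ldots$ gives
\[
|c_k-1|\leq C'k^{1-m/3}S_k,\qquad\text{and so}\qquad S_k\leq1+C'k^{1-m/3}S_k,
\]
where $C'$ does not depend on $q$. Thus $S_k\leq2$ as soon as $C'k^{1-m/3}\leq\frac12$, and $c_k=1+O(k^{1-m/3})$ uniformly in $q$. By \eqref{eq:test} and \eqref{eq:recenter}, the factor in \eqref{eq:step1} is $a=1+O(\delta^{m-3})$. Using this with $m+3$ in place of $m$, and absorbing the last three terms of the sum into the remainder, proves \eqref{eq:wave}.
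\end{proof}

\begin{remark}
Step 3 follows the pattern of the textbook derivation of Stirling's series, where a recursion yields all corrections and one limit fixes the constant. It explains why \eqref{eq:PR} need not be uniform in $q$: only the value of the limit is used, and the rate comes from \eqref{eq:step2}.
\end{remark}

\section{Asymptotic Expansions of the Level Densities}\label{sect:expansions}

From now on, $\mu,\sigma,h,\tau$ are the parameters \eqref{eq:scaling} at $N=n'$, where
\[
n'=n-\tfrac12\quad(\beta=1),\qquad n'=n\quad(\beta=2),\qquad n'=2n+\tfrac12\quad(\beta=4).
\]
In the Laguerre cases $P=N+q$ is then equal to $p'$, formed from $p$ by the same rule.

Since $m$ and $\kappa$ are arbitrary in Theorem~\ref{thm:wave}, expansions of the type \eqref{eq:wave} can be multiplied with each other, multiplied by polynomials, and integrated over $(s,\infty)$, term by term and with remainders of the same type. They can also be divided by $\Lambda$, because
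\[
\Lambda^{-1}=\sum_{j<m}(-\tau hs)^j+O(|hs|^m)\qquad(s\geq s_0).
\]
It only remains to identify the form of the terms. For this we need a classical fact about integrals of Airy functions (cf.~\cite{Albright}).

\begin{lemma}\label{lem:airy}
The space $\cB=\Q[s,\tau]\Ai^2+\Q[s,\tau]\Ai'^2+\Q[s,\tau]\Ai\Ai'$ is closed under $f\mapsto\int_s^\infty f$.
\end{lemma}

\begin{proof}
All elements of $\cB$ vanish at infinity, so we have to show that each is the derivative of another. Let $e_k=s^k\Ai^2$, $f_k=s^k\Ai\Ai'$, $g_k=s^k\Ai'^2$. Differentiating $e_k$, $f_k$, and $g_k-e_{k+1}$ shows that, modulo derivatives of elements of $\cB$,
\[
2f_k\equiv-ke_{k-1},\qquad g_k\equiv-e_{k+1}-kf_{k-1},\qquad (k+1)e_k\equiv kg_{k-1},
\]
where terms with a negative index are zero. Elimination gives $2(2k+1)e_k\equiv k(k-1)(k-2)e_{k-3}$. By induction $e_k\equiv0$ for all $k$, and then also $f_k\equiv g_k\equiv0$.
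\end{proof}

\subsection{Unitary ensembles}

\begin{theorem}\label{thm:UE}
There are polynomials $\tilde p_j,\tilde q_j,\tilde r_j\in\Q[s,\tau]$ such that, for any fixed $m\geq0$ and $\kappa>0$, the Gaussian and Laguerre unitary ensembles satisfy
\begin{gather*}
\sigma\rho_{2,n}(\mu+\sigma s)=\sum_{j=0}^m\omega_{2,j}(s;\tau)h^j+h^{m+1}O(e^{-\kappa s})\qquad(n\to\infty),\\
\omega_{2,j}=\tilde p_j\Ai^2+\tilde q_j\Ai'^2+\tilde r_j\Ai\Ai'.
\end{gather*}
The estimate is uniform for $s$ bounded from below and, in the Laguerre case, for all real $p>n-1$. The polynomials with $j\leq2$ are listed in \eqref{eq:tableUE}.
\end{theorem}

\begin{proof}
With $N=n$, the first formula in \eqref{eq:finite} becomes
\begin{equation}\label{eq:scaled2}
\sigma\rho_{2,n}(\mu+\sigma s)=\frac1{\Lambda(s)}\int_s^\infty\Lambda\,y_{1/2}\,y_{-1/2}.
\end{equation}
By Theorem~\ref{thm:wave} and Lemma~\ref{lem:airy}, the right-hand side expands in powers of $\delta$ with terms in $\cB$. By \eqref{eq:parity}, changing the sign of $\delta$ exchanges the series of $y_{1/2}$ and $y_{-1/2}$. Hence only powers of $\delta^2=h$ occur.
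\end{proof}

\subsection{Orthogonal and symplectic ensembles}

\begin{theorem}\label{thm:OESE}
There are polynomials $p_j,q_j,r_j,u_j,v_j\in\Q[s,\tau]$, common to $\beta=1$ and $\beta=4$, such that, for any fixed $m\geq0$ and $\kappa>0$, the Gaussian and Laguerre ensembles satisfy
\begin{gather*}
\begin{aligned}
\sigma\rho_{1,n}(\mu+\sigma s)&=\sum_{j=0}^m\omega_{1,j}(s;\tau)h^j+h^{m+1}O(e^{-\kappa s}),\\
2\sigma\rho_{4,n}(\mu+\sigma s)&=\sum_{j=0}^m\omega_{4,j}(s;\tau)h^j+h^{m+1}O(e^{-\kappa s}),
\end{aligned}\qquad(n\to\infty),\\[1mm]
\omega_{\beta,j}=p_j\Ai^2+q_j\Ai'^2+r_j\Ai\Ai'+(u_j\Ai+v_j\Ai')\AI_\nu,\qquad\nu=\iv{\beta=1}.
\end{gather*}
The estimates are uniform for $s$ bounded from below and, in the Laguerre cases, for all real $p>n-1$. The polynomials with $j\leq2$ are listed in \eqref{eq:tableOE}.
\end{theorem}

\begin{proof}
Let $k=n-1$ if $\beta=1$ and $k=2n$ if $\beta=4$, so that $N=k+\frac12$ in both cases. We average \eqref{eq:R} over the two signs and put $\bar y=\frac12(y_1+y_{-1})$. By \eqref{eq:finite}, the function to be expanded is
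\begin{equation}\label{eq:scaled14}
\frac1{\Lambda(s)}\int_s^\infty\Lambda\,y_0\,\bar y+\frac12y_0(s)\Big(\nu-\int_s^\infty\bar y\Big).
\end{equation}
By \eqref{eq:parity}, the expansions of $y_0$ and $\bar y$ contain only powers of $h$. The first summand of \eqref{eq:scaled14} has its terms in $\cB$, by Lemma~\ref{lem:airy}. As for the second, \eqref{eq:formal} provides $J_j\in\cA$ with $J_j'=Y_{2j}|_{\theta=1}$ for $j\geq1$. Writing $W_j=Y_{2j}|_{\theta=0}$, we have
\begin{equation}\label{eq:WJ}
y_0\sim\sum_{j\geq0}W_jh^j,\qquad \nu-\int_s^\infty\bar y\sim\AI_\nu+\sum_{j\geq1}J_jh^j,
\end{equation}
where $\AI_\nu$ is bounded. The products $W_iJ_j$ lie in $\cB$. The coefficient of $h^j$ in \eqref{eq:scaled14} is therefore $\frac12W_j\AI_\nu$ plus an element of $\cB$ that does not depend on $\nu$, as claimed.
\end{proof}

\begin{remark}
The choice $\kappa=2$ gives Theorems~4.1--4.4 of \cite{B2}, without the restrictions on $m$ and $\tau$. Because the Gaussian case is simply $\tau=0$ in \eqref{eq:ode}, its coefficients are the Laguerre coefficients at $\tau=0$ for every $j$; this was checked for $j\leq10$ in \cite[Remark~4.1]{B2}. We make no claim about the conjectured expansions of the generating functions that are discussed in \cite[\S5]{B2}.
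\end{remark}

\appendix

\section{The First Polynomial Coefficients}\label{app:coefficients}

We record the calculation up to order $h^2$. Each intermediate formula can be verified by differentiation. With $t=2\theta$, the recursion \eqref{eq:recursion}, normalized by \eqref{eq:formal}, gives
\begin{align*}
Y_1&=-t\Ai',\qquad Y_2=W_1+\frac{t^2}2s\Ai,\\
Y_3&=t\Big(\frac{2\tau-1}5s^3+\frac{13-6\tau}{15}-\frac{t^2}6\Big)\Ai+t\Big(\frac{7+6\tau}{15}-\frac{t^2}6\Big)s\Ai',\\
Y_4&=W_2+t^2\Big(\frac{t^2}{24}-\frac{9\tau+8}{30}\Big)s^2\Ai+t^2\Big(\frac{t^2-4}{12}-\frac{2\tau-1}{10}s^3\Big)\Ai',
\end{align*}
where $W_j=2(u_j\Ai+v_j\Ai')$ with $u_j,v_j$ as in \eqref{eq:tableOE}. The antiderivatives in \eqref{eq:WJ} are
\begin{align*}
J_1&=-\frac{2\tau-1}5s^2\Ai+\frac{\tau+7}5\Ai',\\
J_2&=\Big(\frac{29\tau^2-109\tau+41}{175}s^3+\frac{23\tau^2-428\tau+502}{700}\Big)\Ai\\
&\qquad+\Big(\frac{(2\tau-1)^2}{50}s^4-\frac{9\tau^2-274\tau+341}{350}s\Big)\Ai'.
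\end{align*}
Abbreviate $[f_1,f_2,f_3]=f_1\Ai^2+f_2\Ai'^2+f_3\Ai\Ai'$. The coefficients $I_j$ of $h^j$ in $\int_s^\infty\Lambda y_{1/2}y_{-1/2}$ and $\bar I_j$ in $\int_s^\infty\Lambda y_0\bar y$ are $I_0=\bar I_0=[-s,1,0]$ and
\begin{align*}
I_1&=\tfrac15\big[(\tau-3)s^2,\ (\tau+2)s,\ 3-\tau\big],\qquad
\bar I_1=\tfrac15\big[(\tau-3)s^2,\ (\tau+2)s,\ -\tau-2\big],\\[1mm]
I_2&=\Big[\tfrac{39-26\tau-4\tau^2}{175}s^3+\tfrac{(\tau-3)^2}{100},\ \tfrac{3\tau^2-33\tau-3}{175}s^2,\ -\tfrac{(2\tau-1)^2}{25}s^4-\tfrac{6\tau^2-101\tau+99}{175}s\Big],\\[1mm]
\bar I_2&=\Big[\tfrac{4+44\tau-4\tau^2}{175}s^3+\tfrac{(\tau+2)^2}{100},\ \tfrac{3\tau^2+37\tau-38}{175}s^2,\ -\tfrac{(2\tau-1)^2}{25}s^4-\tfrac{6\tau^2+74\tau-76}{175}s\Big].
\end{align*}
By \eqref{eq:scaled2} and \eqref{eq:scaled14},
\[
\omega_{2,j}=\sum_{i=0}^j(-\tau s)^{j-i}I_i,\qquad
\omega_{\beta,j}=\sum_{i=0}^j(-\tau s)^{j-i}\bar I_i+\frac12\sum_{i=1}^jW_{j-i}J_i+\frac12W_j\AI_\nu\quad(\beta=1,4).
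\]
Collecting terms, we obtain for $\beta=2$
\begin{equation}\label{eq:tableUE}
\begin{gathered}
\tilde p_0=-s,\quad\tilde q_0=1,\quad\tilde r_0=0,\\[1mm]
\tilde p_1=\tfrac{3(2\tau-1)}5s^2,\quad\tilde q_1=-\tfrac{2(2\tau-1)}5s,\quad\tilde r_1=\tfrac{3-\tau}5,\\[1mm]
\tilde p_2=-\tfrac{214\tau^2-79\tau-39}{175}s^3+\tfrac{(\tau-3)^2}{100},\quad
\tilde q_2=\tfrac{143\tau^2-103\tau-3}{175}s^2,\\[1mm]
\tilde r_2=-\tfrac{(2\tau-1)^2}{25}s^4+\tfrac{29\tau^2-4\tau-99}{175}s,
\end{gathered}
\end{equation}
and for $\beta=1,4$
\begin{equation}\label{eq:tableOE}
\begin{gathered}
p_0=-s,\quad q_0=1,\quad r_0=0,\quad u_0=\tfrac12,\quad v_0=0,\\[1mm]
p_1=\tfrac{2\tau-1}2s^2,\quad q_1=-\tfrac{2(2\tau-1)}5s,\quad r_1=\tfrac{3-\tau}{10},\quad u_1=-\tfrac{3\tau+1}{10}s,\quad v_1=-\tfrac{2\tau-1}{10}s^2,\\[1mm]
p_2=-\tfrac{51\tau^2-26\tau-6}{50}s^3+\tfrac{37\tau^2-372\tau+558}{1400},\quad
q_2=\tfrac{272\tau^2-157\tau-27}{350}s^2,\\[1mm]
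r_2=-\tfrac{(2\tau-1)^2}{100}s^4+\tfrac{13\tau^2-10\tau-27}{140}s,\\[1mm]
u_2=\tfrac{(2\tau-1)^2}{100}s^5+\tfrac{33\tau^2+8\tau+9}{140}s^2,\quad
v_2=\tfrac{17\tau^2-5\tau-3}{70}s^3+\tfrac{\tau^2+24\tau-36}{280}.
\end{gathered}
\end{equation}
These agree with the polynomials in \cite[Theorems~4.3 and 4.4]{B2} and, at $\tau=0$, with those in \cite[Theorems~4.1 and 4.2]{B2}.

\begin{thebibliography}{99}

\bibitem{AFNM}
Adler, M., Forrester, P.J., Nagao, T., van Moerbeke, P.: Classical skew orthogonal polynomials and random matrices. J. Stat. Phys. \textbf{99}, 141--170 (2000)

\bibitem{Albright}
Albright, J.R.: Integrals of products of Airy functions. J. Phys. A \textbf{10}, 485--490 (1977)

\bibitem{B1}
Bornemann, F.: Asymptotic expansions of the limit laws of Gaussian and Laguerre (Wishart) ensembles at the soft edge. arXiv:2403.07628 (2024)

\bibitem{B2}
Bornemann, F.: Asymptotic expansions of Gaussian and Laguerre ensembles at the soft edge II: Level densities. arXiv:2503.12644 (2025)

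\bibitem{dB}
de Bruijn, N.G.: On some multiple integrals involving determinants. J. Indian Math. Soc. (N.S.) \textbf{19}, 133--151 (1955)

\bibitem{Choup}
Choup, L.N.: Edgeworth expansion of the largest eigenvalue distribution function of GUE and LUE. Int. Math. Res. Not., Art. ID 61049 (2006)

\bibitem{F93}
Forrester, P.J.: The spectrum edge of random matrix ensembles. Nuclear Phys. B \textbf{402}, 709--728 (1993)

\bibitem{F10}
Forrester, P.J.: Log-Gases and Random Matrices. Princeton University Press (2010)

\bibitem{FFG}
Forrester, P.J., Frankel, N.E., Garoni, T.M.: Asymptotic form of the density profile for Gaussian and Laguerre random matrix ensembles with orthogonal and symplectic symmetry. J. Math. Phys. \textbf{47}, 023301 (2006)

\bibitem{FNH}
Forrester, P.J., Nagao, T., Honner, G.: Correlations for the orthogonal-unitary and symplectic-unitary transitions at the hard and soft edges. Nuclear Phys. B \textbf{553}, 601--643 (1999)

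\bibitem{FRS}
Forrester, P.J., Rahman, A.A., Shen, B.-J.: Edge density expansions for the classical Gaussian and Laguerre ensembles. arXiv:2603.22974 (2026)

\bibitem{FT}
Forrester, P.J., Trinh, A.K.: Functional form for the leading correction to the distribution of the largest eigenvalue in the GUE and LUE. J. Math. Phys. \textbf{59}, 053302 (2018)

\bibitem{GFF}
Garoni, T.M., Forrester, P.J., Frankel, N.E.: Asymptotic corrections to the eigenvalue density of the GUE and LUE. J. Math. Phys. \textbf{46}, 103301 (2005)

\bibitem{HT}
Haagerup, U., Thorbj{\o}rnsen, S.: Random matrices with complex Gaussian entries. Expo. Math. \textbf{21}, 293--337 (2003)

\bibitem{LMZ}
Liu, J., Mao, Q., Zhang, L.: Edgeworth expansions of extreme eigenvalue distributions for random unitary ensembles. arXiv:2609.39169 (2026)

\bibitem{Szego}
Szeg\H{o}, G.: Orthogonal Polynomials, 4th edn. American Mathematical Society (1975)

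\bibitem{TW}
Tracy, C.A., Widom, H.: Correlation functions, cluster functions, and spacing distributions for random matrices. J. Stat. Phys. \textbf{92}, 809--835 (1998)

\bibitem{Widom}
Widom, H.: On the relation between orthogonal, symplectic and unitary matrix ensembles. J. Stat. Phys. \textbf{94}, 347--363 (1999)

\end{thebibliography}

\end{document}
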